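\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{de}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\gp}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\hmu}{\hat{\mu}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fC}{\mathfrak{C}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\area}{area}

\title{Minimal plane valuations below the Nagata threshold}
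\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\nu$ be a very general divisorial or irrational valuation of the complex projective plane, with sequence of values $m_1,m_2,\ldots$. We prove that $\nu$ is minimal whenever $1/\vol(\nu)\geq (m_1+m_2+m_3)^2$. The valuative Nagata conjecture asserts this under the stronger hypothesis $1/\vol(\nu)\geq 9m_1^2$. We also show that, outside a short explicit interval of volumes, the constant $\hmu(\nu)$ is the maximum of its two obvious lower bounds, given by the volume and by the first Puiseux exponent. Both results are obtained by proving minimality for very general valuations lying above a fixed divisorial valuation, which may be in special position.
\end{abstract}

\maketitle

\section{Introduction}

For a divisorial or irrational valuation $\nu$ centered at a point of $\gp^2=\gp^2_\CC$, the Seshadri-type constant $\hmu(\nu)$ of \cite{BKMS} is the supremum of $\nu(F)/\deg F$ over all non-constant polynomials $F$. Put $N(\nu):=1/\vol(\nu)$. Then $\hmu(\nu)\geq\sqrt{N(\nu)}$, and $\nu$ is \emph{minimal} when equality holds. We write $m_1\geq m_2\geq\cdots$ for the sequence of values of $\nu$, and we use the normalized invariants $\hmu^N(\nu):=\hmu(\nu)/m_1$ and $t(\nu):=N(\nu)/m_1^2$. The valuative Nagata conjecture of Galindo, Monserrat and Moyano-Fern\'andez says that a very general valuation with $t(\nu)\geq 9$ is minimal. Their main theorem \cite[Theorem A]{GMM} deduces it from the Greuel--Lossen--Shustin Conjecture. We have two aims. The first is to prove minimality unconditionally, and in a larger range. The second is to compute $\hmu(\nu)$, for minimal and non-minimal valuations alike, in the region $t(\nu)<9$, about which the valuative Nagata conjecture says nothing.

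The problem originates in the work of Dumnicki, Harbourne, K\"uronya, Ro\'e and Szemberg \cite{DHKRS} on quasi-monomial valuations, those which are monomial in suitable formal coordinates. They computed the value $\hmu(t)$ of a very general one with weights $(1,t)$ for $t\leq 7+1/9$, and conjectured that $\hmu(t)=\sqrt t$ for $t\geq 8+1/36$. For valuations with more Puiseux exponents, \cite{GMM} gives upper bounds for $\hmu$, together with families of minimal valuations in which $N(\nu)$ is a perfect square. Further bounds and reformulations appear in \cite{GMMP,GMMM}. In 2026 OpenAI proved Nagata's conjecture \cite{OAI}, and Tevelev's account of that proof establishes $\hmu(t)=\sqrt t$ for rational $t>9$ \cite[Theorem C]{Tev}. The method has been extended to other surfaces and fields in \cite{Bru,Ito,Rol}. The valuations in these recent papers are quasi-monomial.

The Greuel--Lossen--Shustin Conjecture concerns degrees exceeding the sum of the three largest multiplicities. Our first result, Theorem \ref{thA}, gives minimality throughout the corresponding range.

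\begin{theorem*}[A]
A very general divisorial or irrational valuation $\nu$ of $\gp^2$ with $N(\nu)\geq(m_1+m_2+m_3)^2$ is minimal.
\end{theorem*}

The hypothesis holds when $t(\nu)\geq9$, but it also holds for valuations with $t(\nu)$ arbitrarily close to $1$.

Next, fix any divisorial valuation $\omega$ with value group $\mathbb Z$. A valuation $\nu$ lies \emph{above} $\omega$ if its sequence of centers continues that of $\omega$ with a free point; we scale it so that its first values are those of $\omega$. In the following statement (Theorem \ref{thB}) only the new centers are very general.

\begin{theorem*}[B]
Let $m_1,\ldots,m_r$ be the values of $\omega$, and let $k$ be the least integer greater than $\hmu(\omega)\left(1+\sum m_i/\sum m_i^2\right)$. A very general valuation $\nu$ above $\omega$ satisfies $\hmu(\nu)=\hmu(\omega)$ if $\sqrt{N(\nu)}\leq\hmu(\omega)$, and is minimal if $\sqrt{N(\nu)}\geq k+1/k$.
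\end{theorem*}

This reduces the computation of $\hmu$ almost entirely to the quasi-monomial case (Theorems \ref{thC} and \ref{thD}).

\begin{theorem*}[C]
Let $\nu$ be a very general divisorial or irrational valuation which is not quasi-monomial, and let $p/q$ be its first Puiseux exponent, in lowest terms. Then
\begin{equation}\label{formula}
\hmu^N(\nu)=\max\left\{\hmu(p/q),\sqrt{t(\nu)}\right\},
\end{equation}
except possibly when $0<\sqrt{t(\nu)}-\hmu(p/q)<5/q$.
\end{theorem*}

\begin{theorem*}[D]
Let $J\subset[1,\infty)$ be a compact set on which $\hmu(t)>\sqrt t$. For all but finitely many $p/q\in J$, the exception in Theorem C can be narrowed to $0<t(\nu)-\hmu(p/q)^2<3/q^2$.
\end{theorem*}

By \cite{DHKRS}, Formula (\ref{formula}) is explicit for $p/q\leq7+1/9$. If $\nu$ is obtained from the quasi-monomial valuation with exponent $p/q$ by blowing up $s$ further free points, then Theorem D leaves out at most three values of $s$. For instance, $p/q=5/2$ gives $\hmu(\nu)=\max\{4,\sqrt{10+s}\}$ for all $s\neq7,8$ (Remark \ref{explicit}). Some exceptions to (\ref{formula}) do occur (Remark \ref{fails}). We do not determine $\hmu$ on the excepted intervals, and we do not prove the conjecture of \cite{DHKRS} for $8+1/36<t<9$.

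The starting idea comes from \cite{OAI}, as presented in \cite{Tev,Bru}: degenerate the plane to the normal cone of a curve, let the curve acquire a node, and use a position on the resulting annulus as a real parameter. The use of slopes on the annulus in place of theta functions follows Bruce \cite{Bru}. We add three ingredients. The first is a reduction of arbitrary valuations above $\omega$ to monomial ones (Proposition \ref{reduction}). The second is the use of singular curves, so that the degeneration does not move $\omega$. The third is an operation on cones (Lemma \ref{section}) which creates the real parameter from one additional pole, at the cost of only $1/k$ in the degree.

Section \ref{pre} collects preliminaries and Section \ref{cones} proves a criterion for minimality. Section \ref{families} applies it to three families of curves, and Section \ref{nagata} deduces Theorems A, C and D.

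\section{Preliminaries}\label{pre}

\subsection{Plane valuations}
We refer to \cite{Cas} and to Section 2 of both \cite{DHKRS} and \cite{GMM} for the facts recalled here. Let $o$ be the origin of an affine chart of $\gp^2$, and let $V_n$ be the space of polynomials of degree at most $n$ on that chart. Valuations of $\gp^2$ are real-valued, divisorial or irrational, and centered at $o$. We set $m_i=0$ beyond the last center. One has
\[
N(\nu)=\sum_i m_i^2,\qquad \hmu(\nu)=\sup_n\frac{\mu_n(\nu)}{n},\qquad \mu_n(\nu):=\max_{0\neq F\in V_n}\nu(F).
\]

Throughout, $\omega$ is a divisorial valuation with value group $\mathbb Z$ and values $m_1,\ldots,m_r$, and $N_0:=N(\omega)$. Let $\rho:X\to\gp^2$ be the blowing-up of its centers and $E$ the last exceptional divisor. A point of $E$ is free if it lies on no other exceptional curve. Thus $\nu$ lies above $\omega$ when its center on $X$ is a free point $P\in E$. We then use coordinates $(x,y)$ at $P$ with $E=\{x=0\}$, and scale $\nu$ so that $\nu(x)=1$. We have $\nu(F)\geq\omega(F)$ for every polynomial $F$, with equality if the strict transform of $F$ misses $P$. Moreover $N(\nu)=N_0+s$, where $s=\sum_{i>r}m_i^2$ is the inverse volume of $\nu$ on $\co_{X,P}$.

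For coprime integers $p>q\geq1$, we say that $\omega$ has \emph{type} $(p,q)$ if it is monomial in formal coordinates $(u,v)$ at $o$, with $\omega(u)=q$ and $\omega(v)=p$. Then $m_1=q$, $N_0=pq$ and $\sum m_i=p+q-1$. A valuation which is not quasi-monomial lies above a valuation of type $(p,q)$, where $p/q$ is its first Puiseux exponent and $q\geq2$.

\subsection{Very general valuations}\label{vg}
The valuations with a given dual graph $\Gamma$ are parametrized by an irreducible variety, through the successive choices of their free centers. The same is true of those among them which lie above a fixed $\omega$. Very general means outside a countable union of proper closed subsets. Each $\mu_n$ is upper semicontinuous on these varieties \cite[Proposition 4.1]{GMM}. Consequently, suppose that for each $n$ some valuation above $\omega$ with dual graph $\Gamma$ has $\mu_n\leq nd$. Then $\hmu\leq d$ for the very general member of either family.

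By \cite[Section 2]{DHKRS}, there are formal coordinates $(u,v)$ at $o$ in which, for every $t\geq1$, the monomial valuation $\nu_t$ with weights $(1,t)$ has the least possible value $\hmu(\nu_t)=\hmu(t)$. We call them very general coordinates. The function $\hmu(t)$ is continuous and non-decreasing, and
\begin{equation}\label{known}
\hmu(t)=\min\{t,2\}\ \text{ for }1\leq t\leq4,\qquad \hmu(9)=3
\end{equation}
by \cite[Theorem C and Proposition 2.22]{DHKRS}. The right-hand side of (\ref{formula}) is a lower bound for $\hmu^N$ at every valuation with the same dual graph as $\nu$. So it suffices to prove (\ref{formula}) above $\omega=q\nu_{p/q}$, taken in very general coordinates.

\subsection{Supraminimal curves}
The following inequality is well known (compare \cite{FJ}).

\begin{lem}\label{bezout}
Let $\nu$ be a divisorial or irrational valuation of $\CC[\![x,y]\!]$ with inverse volume $N$, and let $F,G$ be coprime non-zero series. Then $\nu(F)\nu(G)\leq N\,(F\cdot G)$, where $(F\cdot G)$ is the intersection multiplicity.
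\end{lem}

\begin{proof}
We may assume that $F$ and $G$ are not units. The ring is generated by $(F\cdot G)$ elements as a module over $\CC[\![F,G]\!]$. Hence the colength of $\{\nu\geq\alpha\}$ is at most $(F\cdot G)$ times the number of pairs of non-negative integers $(a,b)$ with $a\nu(F)+b\nu(G)<\alpha$. Divide by $\alpha^2/2$ and let $\alpha\to\infty$.
\end{proof}

If $\nu$ is not minimal, some irreducible polynomial $f_0$ has $\nu(f_0)>\sqrt{N(\nu)}\deg f_0$. As in \cite{DHKRS}, we call $f_0$ \emph{supraminimal}. By Lemma \ref{bezout} and B\'ezout's theorem, no other irreducible curve is supraminimal, and
\begin{equation}\label{supra}
\hmu(\nu)=\frac{\nu(f_0)}{\deg f_0},\qquad \nu(G)\leq\frac{N(\nu)}{\hmu(\nu)}\deg G\quad\text{whenever } f_0\nmid G .
\end{equation}

\begin{pro}\label{low}
A very general valuation $\nu$ above $\omega$ with $N(\nu)\leq\hmu(\omega)^2$ satisfies $\hmu(\nu)=\hmu(\omega)$.
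\end{pro}

\begin{proof}
Since $N_0<N(\nu)$, the valuation $\omega$ has a supraminimal polynomial $f_0$. Its strict transform misses a general point of $E$, so $\nu(f_0)=\omega(f_0)=\hmu(\omega)\deg f_0$. If $f_0\nmid G$, Lemma \ref{bezout} gives $\nu(G)\leq N(\nu)\deg G/\hmu(\omega)\leq\hmu(\omega)\deg G$.
\end{proof}

\section{Cones over curves and semicontinuity of $\hmu$}\label{cones}

Let $K$ be the field of Hahn series in a variable $\pi$, with complex coefficients and real exponents. It is algebraically closed and complete for its valuation $\val$, with value group $\mathbb R$ and residue field $\CC$. Its valuation ring is denoted by $K^\circ$. The letter $\KK$ stands for either $\CC$ or $K$.

\subsection{Initial forms}
For $\phi\in x\KK[\![x]\!]$ and $s>0$, let $\nu_{\phi,s}$ be the valuation of $\KK[\![x,y]\!]$ which is monomial in $(x,y-\phi)$ with weights $(1,s)$. For an integer $h\geq1$ and a finite-dimensional subspace $V\subset\KK[\![x,y]\!]$, put
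\[
\lambda^h_s(V):=\min_{\phi\in x^h\KK[\![x]\!]}\ \max_{0\neq F\in V}\nu_{\phi,s}(F),
\]
with $\lambda^h_s(0):=0$. The inequality $\nu_{\phi,s}\leq b$ holds on $V\setminus\{0\}$ exactly when $V$ injects into $\KK[\![x,y]\!]/\{\nu_{\phi,s}>b\}$. This is a rank condition on a matrix whose entries are polynomials in finitely many coefficients of $\phi$. Hence $\lambda^h_s$ is unchanged by extending scalars from $\CC$ to $K$. Also, $\lambda^1_s$ depends on the coordinates only through the ideal $(x)$, since $y=\phi(x)$ runs over all smooth germs transversal to $x=0$.

Given non-negative real weights for $x$ and $y$, let $\ini V$ be the span of the lowest-weight parts of the elements of $V$. The next lemma is a standard degeneration argument (compare \cite[Proposition 3.4]{Ito}).

\begin{lem}\label{initial}
Let $\nu$ be a real valuation centered at the maximal ideal of $\KK[\![x,y]\!]$, with $\nu\leq b$ on $\ini V\setminus\{0\}$. For general $\epsilon_1,\epsilon_2\in\KK^*$, we have $\nu(F(\epsilon_1x,\epsilon_2y))\leq b$ for all $0\neq F\in V$. In particular, $\lambda^h_s(V)\leq\lambda^h_s(\ini V)$.
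\end{lem}

\begin{proof}
Choose a basis $\{F_l\}$ of $V$ whose initial forms, of weights $w_l$, are a basis of $\ini V$. The classes of the $F_l(\epsilon_1x,\epsilon_2y)$ modulo $\{\nu>b\}$ are the columns of a matrix with entries in $\KK[\epsilon_1,\epsilon_2]$. The part of weight $\sum w_l$ of a maximal minor is the corresponding minor for the initial forms. One of the latter is non-zero at $(1,1)$, which proves the first claim. The second follows because the substitution permutes the valuations $\nu_{\phi,s}$ with $\phi\in x^h\KK[\![x]\!]$.
\end{proof}

Given a free point $P\in E$, we regard $V_n$ as a subspace of $\widehat{\co}_{X,P}=\CC[\![x,y]\!]$.

\begin{pro}\label{reduction}
Let $s>0$ and $d=\sqrt{N_0+s}$. If $\lambda^1_s(V_n)\leq nd$ for all $n$, then a very general valuation $\nu$ above $\omega$ with $N(\nu)=d^2$ is minimal, whatever its dual graph.
\end{pro}

\begin{proof}
Fix $n$ and choose $y$ so that $\nu_{0,s}\leq nd$ on $V_n\setminus\{0\}$. For the weights $(1,s)$, every monomial $x^iy^j$ occurring in $\ini V_n$ has $i+sj\leq nd$. Let $\nu$ be any valuation centered at $P$ with the prescribed dual graph. Write $0\neq F\in\ini V_n$ as $x^iG$ with $x\nmid G$, and put $j=(x\cdot G)$. Then $x^iy^j$ occurs in $F$, and $\nu(G)\leq sj$ by Lemma \ref{bezout}. Thus $\nu(F)\leq nd$.

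By Lemma \ref{initial}, the valuation $F\mapsto\nu(F(\epsilon_1x,\epsilon_2y))$ has $\mu_n\leq nd$ for suitable $\epsilon_1,\epsilon_2$. The substitution is an automorphism preserving $E$, so this valuation lies above $\omega$ and has the same dual graph. We conclude by Section \ref{vg}.
\end{proof}

\subsection{Cones}
From now on, $h:=N_0+1$. For a real divisor $D$ on a smooth projective curve, $H^0(D)$ consists of $0$ and the rational functions $g$ with $\dv g+D\geq0$.

\begin{de}
A \emph{cone of degree} $k\in\mathbb R_{>0}$ is a tuple $\fC=(C,P,\fd,\fe)$. Here $C$ is a smooth connected projective curve over $\KK$, $P$ is a point of $C$, and $\fd,\fe$ are real divisors of degrees $k$ and $k^2$ whose supports miss $P$. Taking a local parameter $x$ at $P$, put
\[
W_n(\fC):=\bigoplus_{j\geq0}H^0(n\fd-j\fe)\,z^j\subset\KK[\![x,z]\!].
\]
We say that $\fC$ \emph{reaches} $d>0$ if $\lambda^h_{d^2}(W_n(\fC))\leq nd$ for all $n$.
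\end{de}

This condition does not depend on $x$. A cone always reaches its own degree, because $0\neq g\in H^0(n\fd-j\fe)$ satisfies $\ord_Pg+jk^2\leq nk$, so that $\phi=0$ works.

\begin{lem}\label{section}
Let $\fC=(C,P,\fd,\fe)$ be a cone of degree $k$, and let $\psi\neq0$ be a rational function on $C$ with $\ord_P\psi\geq h$. Let $\fb$ be the positive part of $-\dv\psi-\fe$, let $b=\deg\fb$, and put
\[
\fd'=\fd+\frac1k\,\fb,\qquad \fe'=\fe+\Big(2+\frac{b}{k^2}\Big)\fb .
\]
Then $\fC'=(C,P,\fd',\fe')$ is a cone of degree $k+b/k$, and $\fC$ reaches every number that $\fC'$ reaches.
\end{lem}

\begin{proof}
The support of $\fb$ misses $P$ and $\deg\fe'=(k+b/k)^2$, so $\fC'$ is a cone. Write $0\neq F\in W_n(\fC)$ as $(z-\psi)^aG$, with $G=\sum g_jz^j\in\KK(C)[z]$ and $G(\psi)\neq0$. For $Q\in C$ consider the Gauss valuation
\[
w_Q\Big(\sum f_jz^j\Big)=\min_j\{\ord_Qf_j-j\fe_Q\},
\]
where $\fe_Q$ is the coefficient of $\fe$ at $Q$. We have $w_Q(F)\geq-n\fd_Q$ and $w_Q(z-\psi)=-\fe_Q-\fb_Q$. Therefore
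\[
g_j\in H^0\big(n\fd-(a+j)\fe-a\fb\big).
\]
Taking degrees, $g_j\neq0$ forces $j\leq n/k-a-ab/k^2$. Since $\psi\in H^0(\fe+\fb)$ and $\fb\geq0$, for such $j$ we get
\[
g_j\psi^j\in H^0\big(n\fd-a\fe+(j-a)\fb\big)\subset H^0(n\fd'-a\fe').
\]
In the coordinates $(x,z')=(x,z-\psi)$ with weights $(0,1)$, the initial form of $F$ is $G(\psi)z'^a$, which thus belongs to $W_n(\fC')$. This change of coordinates preserves $\lambda^h_{d^2}$, because $\ord_P\psi\geq h$. Lemma \ref{initial} finishes the proof.
\end{proof}

\subsection{Nodal reduction}
A cone $(C,P,\fd,\fe)$ over $K$ is \emph{nodal} if $C$ is given as the generic fiber of a flat projective curve over $K^\circ$ such that:
\begin{itemize}
\item the special fiber is integral and singular, with only ordinary nodes;
\item $P$ reduces to a smooth point $\bar P$, and no point in the support of $\fd$ or $\fe$ reduces to $\bar P$.
\end{itemize}
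Let $\widetilde C$ be the normalization of the special fiber. Its generic point defines an extension $\val_0$ of $\val$ to $K(C)$, with residue field $\CC(\widetilde C)$. The points of $C$ reducing to a given smooth point form an open disc. Those reducing to a given node form an open annulus $\{0<\val\zeta<\ell\}$ \cite{BPR}.

We define a linear map $\spe$ from real divisors on $C$ to real divisors on $\widetilde C$. If $Q$ has smooth reduction, $\spe Q$ is that reduction. If $Q$ lies in the annulus of a node, let $Q_1,Q_2\in\widetilde C$ be the branches corresponding to the ends $0$ and $\ell$, and put
\[
\sigma(Q):=\frac{\val\zeta(Q)}{\ell},\qquad \spe Q:=(1-\sigma(Q))\,Q_1+\sigma(Q)\,Q_2 .
\]
Each number in $(0,1)$ equals $\sigma(Q)$ for uncountably many $Q$. The map $\spe$ preserves degree and effectivity, so $\bar\fC:=(\widetilde C,\bar P,\spe\fd,\spe\fe)$ is a cone over $\CC$ of the same degree.

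\begin{lem}\label{special}
A nodal cone $\fC$ reaches every number that $\bar\fC$ reaches.
\end{lem}

\begin{proof}
Let $g\in K(C)$ have $\val_0(g)=0$ and reduction $\bar g$. We claim that $\dv\bar g=\spe(\dv g)$. This follows from the slope formula \cite[Theorem 5.15]{BPR}, which gives the following. At a smooth point, the order of $\bar g$ is the number of zeros minus the number of poles of $g$ in the disc. On an annulus, the valuation of $g$ at the generic point of the circle $\val\zeta=\tau$ is a continuous piecewise affine function of $\tau\in[0,\ell]$. Its initial slope is $\ord_{Q_1}\bar g$, and each point $Q$ lowers the slope by $\ord_Qg$ at $\tau=\val\zeta(Q)$. This function equals $\val_0(g)=0$ at both ends, so $\ord_{Q_1}\bar g=\sum_Q(1-\sigma(Q))\ord_Qg$. The branch $Q_2$ is symmetric, and the claim follows.

Let $x$ be a coordinate on the disc of $\bar P$ vanishing at $P$. Scale $0\neq F=\sum g_jz^j\in W_n(\fC)$ so that $\min_j\val_0(g_j)=0$. The $g_j$ have no poles on that disc, so they lie in $K^\circ[\![x]\!]$. By the claim, the reduction $\bar F$ is a non-zero element of $W_n(\bar\fC)$. For $\phi\in x^h\CC[\![x]\!]$, the expansion of $F$ in $x$ and $z-\phi$ reduces to that of $\bar F$. Hence $\nu_{\phi,d^2}(F)\leq\nu_{\phi,d^2}(\bar F)$ for every $d$.
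\end{proof}

\begin{pro}\label{flex}
Let $\fC$ be a nodal cone of degree $k$ such that $\lfloor\spe\fe\rfloor-h\bar P$ is a non-special divisor on $\widetilde C$. Fix a node, and let $c$ be the coefficient of its branch $Q_2$ in $\spe\fe$.
\begin{enumerate}
\item[(a)] $\fC$ reaches every $d\geq k$ such that $c+k(d-k)$ is an integer.
\item[(b)] If $\lfloor\fe\rfloor-hP$ is also non-special, then $\fC$ reaches every $d\geq k+1/k$.
\end{enumerate}
\end{pro}

\begin{proof}
Recall that if $D$ is non-special, then so is every larger divisor, and $h^0(D+Q)=h^0(D)+1$ for every point $Q$.

(a) We may assume that $d>k$. Put $l=c+k(d-k)$, an integer greater than $c$. There is a function
\[
\psi\in H^0\big(\lfloor\spe\fe\rfloor-h\bar P+(l-\lfloor c\rfloor)Q_2\big)\quad\text{with }\ord_{Q_2}\psi=-l .
\]
Apply Lemma \ref{section} to $\bar\fC$ and $\psi$. Here $\fb=(l-c)Q_2$, so the new cone has degree $d$. Hence $\bar\fC$ reaches $d$, and so does $\fC$ by Lemma \ref{special}.

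(b) Put $k'=k+1/k$. Choose $Q$ in the annulus of the node, outside the support of $\fe$, such that
\[
c+(2+k^{-2})\,\sigma(Q)+k'(d-k')\in\mathbb Z .
\]
There is $\psi\in H^0(\lfloor\fe\rfloor-hP+Q)$ with a pole at $Q$. Lemma \ref{section}, with $\fb=Q$, gives a nodal cone $\fC'$ of degree $k'$ with $\fe'=\fe+(2+k^{-2})Q$. Since $\spe\fe'\geq\spe\fe$, part (a) applies to $\fC'$ and $d$.
\end{proof}

\subsection{A criterion for minimality}
Fix $\omega$ and a free point $P\in E$. Let $(u,v)$ be formal coordinates at $o$. We also regard them as the coordinates of an affine plane, over whose origin $\omega$, $E$ and $P$ make sense. Let $U_n\subset\CC[u,v]$ be finite-dimensional spaces with $\lambda^1_s(V_n)\leq\lambda^1_s(U_n)$ for all $n$ and $s$. The basic example is $U_n=V_n$ in affine coordinates.

\begin{pro}\label{criterion}
Let $f\in K[u,v]$ be irreducible, with $\omega(f)=N_0$ and with strict transform smooth and transversal to $E$ at $P$. Let $C$ be the smooth projective model of $f=0$. Let $\fd$ be a real divisor on $C$ of degree $k>0$, whose support misses $P$, such that for all $0\neq G\in K[u,v]$ and $a\geq0$,
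\begin{equation}\label{restrict}
f^aG\in U_n\otimes K\quad\Longrightarrow\quad G|_C\in H^0\big((n-ak)\fd\big).
\end{equation}
If $\fC=(C,P,\fd,k\fd)$ reaches $d$, then a very general valuation $\nu$ above $\omega$ with $N(\nu)=d^2$ is minimal.
\end{pro}

\begin{proof}
Over $K$ we may use $x$ and $y=f/x^{N_0}$ as coordinates at $P$. Put $z=f$ and $s=d^2-N_0$. If $f\nmid G$, the initial form of $f^aG$ for the weights $(0,1)$ is $G|_C\,z^a$. So $\ini(U_n\otimes K)\subset W_n(\fC)$ by (\ref{restrict}). Since $z-x^{N_0}\phi=x^{N_0}(y-\phi)$, the valuation $\nu_{\phi,s}$ in the variables $(x,y)$ restricts to $\nu_{x^{N_0}\phi,\,d^2}$ in the variables $(x,z)$. As $h=N_0+1$, Lemma \ref{initial} gives
\[
\lambda^1_s(V_n)\leq\lambda^1_s(U_n)\leq\lambda^h_{d^2}(W_n(\fC))\leq nd .
\]
Now apply Proposition \ref{reduction}.
\end{proof}

When $U_n=V_n$, Condition (\ref{restrict}) holds with $k=\deg f$ and $\fd$ the divisor cut out by the line at infinity.

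\section{Families of minimal valuations}\label{families}

We apply Proposition \ref{criterion} in turn to curves provided by a vanishing theorem, to elliptic curves, and to curves on a toric degeneration of the plane.

\begin{teo}\label{thB}
Let $M=\sum_{i=1}^r m_i$ and let $k$ be an integer with $k>\hmu(\omega)(1+M/N_0)$. A very general valuation $\nu$ above $\omega$ satisfies $\hmu(\nu)=\hmu(\omega)$ if $\sqrt{N(\nu)}\leq\hmu(\omega)$, and is minimal if $\sqrt{N(\nu)}\geq k+1/k$.
\end{teo}

\begin{proof}
The first assertion is Proposition \ref{low}. For the second, let $H$ be the pull-back of a line to $X$, and put $\ce=\sum m_iE_i^*$, where the $E_i^*$ are the total transforms of the exceptional divisors. The divisor $-\ce$ has degree $1$ on $E$ and degree $0$ on the other exceptional curves. The coefficient of $E$ is $N_0$ in $\ce$ and $M$ in $K_{X/\gp^2}$. The simple complete ideal $\fa=\{\omega\geq N_0\}$ equals $\rho_*\co_X(-\ce)$, and one has $\fa\co_X=\co_X(-\ce)$ and $R^1\rho_*\co_X(-\ce)=0$.

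\emph{A vanishing.} The class $\hmu(\omega)H-\ce$ is nef, since its degree on the strict transform of an irreducible curve $F$ is $\hmu(\omega)\deg F-\omega(F)$. So $kH-\gamma\ce$ is nef and big for $\gamma=1+M/N_0$. The Kawamata--Viehweg theorem \cite[Theorem 9.1.18]{Laz} gives $H^1(X,K_X+kH-\lfloor\gamma\ce\rfloor)=0$. Hence $H^1(\gp^2,\mathcal J(k-3))=0$ for the ideal $\mathcal J=\rho_*\co_X(K_{X/\gp^2}-\lfloor\gamma\ce\rfloor)$. The coefficient of $E$ in this last divisor is $-N_0$, so $\mathcal J\subset\fa$, with quotient supported at $o$. Therefore $H^1(\fa(k-3))=0$.

As $\hmu(\omega)\geq\sqrt{N_0}$ and $M\geq\sqrt{N_0}$, we have $k\geq3$, and so $H^2(\fa(k-4))=0$. Thus $\fa$ is $(k-2)$-regular in the sense of Castelnuovo and Mumford. It follows that $(k-2)H-\ce$ is base point free and that $H^1(X,kH-\ce)=0$.

\emph{A nodal curve.} Blow up a point $o'\neq o$ of the affine chart, with exceptional curve $E'$. The class
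\[
kH-\ce-2E'=\big((k-2)H-\ce\big)+2(H-E')
\]
is base point free with positive square. By Bertini's theorem, a general member is smooth, irreducible and transversal to $E'$. Its image $C_0\in|kH-\ce|$ on $X$ has a node at $o'$ and no other singularity. It meets the exceptional locus only at a free point $P\in E$, transversally. Let $F_0\in V_k$ be its equation.

Choose $F_1\in V_k$ with $\omega(F_1)>N_0$ and $F_1(o')\neq0$; a general section of $\fa(k-2)$ times a general line through $o$ will do. Then $f=F_0+\pi F_1$ defines a member of $|kH-\ce|$ over $K^\circ$ with special fiber $C_0$. Its generic fiber $C$ is connected, is smooth because $F_1(o')\neq0$, and crosses $E$ transversally at $P$. With $\fd$ cut out by the line at infinity, $(C,P,\fd,k\fd)$ is a nodal cone.

\emph{Non-speciality.} Let $\mathcal L=\co_X(kH-\ce)$. From $H^1(X,\mathcal L)=0=H^2(X,\co_X)$ we get $H^1(\mathcal L|_{C_0})=0$. As $\mathcal L$ is base point free, also $H^1(\mathcal L|_{C_0}(-P))=0$. This vanishing persists on the normalization of $C_0$, and the same argument applies to $C$. Since $\ce$ restricts to $N_0P$ on both curves, $\spe(k\fd)-h\bar P$ and $k\fd-hP$ are non-special. We conclude by Propositions \ref{flex}(b) and \ref{criterion}.
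\end{proof}

\begin{pro}\label{elliptic}
Let $p>q\geq1$ be coprime, and let $\omega$ have type $(p,q)$ in affine coordinates $(u,v)$. A very general valuation $\nu$ above $\omega$ with $\sqrt{N(\nu)}\geq p+1$ is minimal.
\end{pro}

\begin{proof}
Put $k=p+1$ and $d=\sqrt{N(\nu)}$. Let $C$ be the elliptic curve $\eta^2=\xi^3+\xi^2+\pi$, which reduces to a nodal cubic, and let $P$ be its point at infinity. Choose $Q$ in the annulus of the node such that $k^2\sigma(Q)+k(d-k)\in\mathbb Z$ and $Q-P$ is not torsion.

There is a function $v$ on $C$ with $\dv v=pP+Z-kQ$, and $Z\neq P,Q$ because $Q-P$ is not torsion. The system $|kQ-qP|$ has degree at least $2$, so it has no base points. Hence there is $u\in H^0(kQ)$ with $\ord_Pu=q$ and $u(Z)\neq0$. Scale $v$ so that $v^q/u^p$ takes the value $1$ at $P$.

The morphism $(1:u:v):C\to\gp^2$ pulls the line at infinity back to $kQ$, and $P$ is the only point over $o$. Since $p$ and $q$ are coprime, the morphism is birational onto its image. The image is thus a curve $f=0$ of degree $k$ with a single branch at $o$, along which $u$ and $v$ have orders $q$ and $p$. Therefore $\omega(f)=pq$, and the strict transform crosses $E$ transversally at the free point $v^q/u^p=1$.

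The cone $(C,P,kQ,k^2Q)$ is nodal, with $\widetilde C=\gp^1$. The divisor $\lfloor k^2\spe Q\rfloor-h\bar P$ has degree at least $k^2-pq-2\geq0$, so it is non-special. Propositions \ref{flex}(a) and \ref{criterion} apply.
\end{proof}

In the next result the cone has degree exactly $\hmu(\omega)$, which need not be an integer.

\begin{pro}\label{toric}
Let $\omega$ have type $(p,q)$ in very general coordinates $(u,v)$. Suppose that $\hmu(t)=\alpha+\beta t>\sqrt t$ for $t$ near $p/q$. Put $k=\hmu(\omega)=q\alpha+p\beta$ and
\[
A_1=(p,0),\qquad A_2=(0,q),\qquad B=(k\alpha,k\beta).
\]
Assume that the triangle $A_1A_2B$ contains a lattice point $A_3$ such that the triangle $\Theta=A_1A_2A_3$ has an interior lattice point. Then a very general valuation $\nu$ above $\omega$ with $\sqrt{N(\nu)}\geq k+1/k$ is minimal.
\end{pro}

\begin{proof}
Write $\chi^{(i,j)}=u^iv^j$.

\emph{The spaces $U_n$.} Let $f_0$ be supraminimal for $\omega$, of degree $n_0$. It remains supraminimal for $\nu_t$ when $t$ is near $p/q$, so there $\nu_t(f_0)=n_0(\alpha+\beta t)$ by (\ref{supra}). Now $\nu_t(f_0)$ is the minimum of $i+jt$ over the exponents $(i,j)$ of $f_0$. Hence the $\omega$-initial form of $f_0$ is a single term, with exponent $(n_0/k)B$. In particular $\alpha,\beta\geq0$.

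Since $k^2>pq$, the point $B$ lies beyond the segment $A_1A_2$. Thus $0,A_1,B,A_2$ bound a convex polygon $\Pi$, of area $k^2/2$. Let $U_n$ be the span of the monomials with exponents in $(n/k)\Pi$. If $f_0\nmid G$, then $\omega(G)\leq pq\deg G/k$ by (\ref{supra}), so the exponents of the $\omega$-initial form of $G$ lie in $(\deg G/k)\Pi$. Writing an element of $V_n$ as $f_0^aG$, we see that its $\omega$-initial form lies in $U_n$.

Let $P\in E$ be a point where $v^q/u^p$ is finite and non-zero. We can choose $(x,y)$ at $P$ so that $u/x^q$ and $v/x^p$ are functions of $y$ alone. The $\omega$-initial forms are then the initial forms for the weights $(1,0)$. Lemma \ref{initial} gives $\lambda^1_s(V_n)\leq\lambda^1_s(U_n)$.

\emph{The curve.} Let $I=\sum c_lA_l$ be an interior lattice point of $\Theta$, where the $c_l$ are positive rationals with sum $1$. Put
\[
f=c_1\chi^{A_1}+c_2\chi^{A_2}+c_3\chi^{A_3}-(1+\pi)\chi^I ,
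\]
and consider the curve defined by $f$ in the toric surface of $\Theta$ over $K^\circ$. Both fibers are integral, because a lattice triangle with a primitive side is not a non-trivial Minkowski sum of lattice polygons. On each side $f$ restricts to a binomial independent of $\pi$. So both fibers avoid the torus-fixed points and meet the toric boundary transversally, in the same points.

At a singular point in the torus we have $\sum c_l\chi^{A_l-I}(A_l-I)=0$. The three numbers $\chi^{A_l-I}$ are then equal. On the generic fiber $C$ they would equal $1+\pi$, and the relation $\sum c_l(A_l-I)=0$ would make $1+\pi$ a root of unity. So $C$ is smooth. On the special fiber, the singular points are those where the three numbers equal $1$, and $(1,1)$ is one of them. They are nodes: in logarithmic coordinates $\theta$, the quadratic part of $f/\chi^I$ is the non-degenerate form $\frac12\sum c_l\langle A_l-I,\theta\rangle^2$.

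The $\omega$-initial form of $f$ is $c_1u^p+c_2v^q$. So $\omega(f)=pq$, and the strict transform crosses $E$ transversally at the point $P$ where $v^q/u^p=-c_1/c_2$. On $C$, this is the boundary point belonging to the side $A_1A_2$.

\emph{The divisor.} Let $S_\Pi$ and $S_\Theta$ be the support functions of the two polygons. For a boundary point $Q$ of $C$, let $\mathbf n_Q$ be the primitive outer normal of the corresponding side of $\Theta$. Then $\ord_Q\chi^A=-\langle A,\mathbf n_Q\rangle$. Put
\[
\fd=\frac1k\sum_QS_\Pi(\mathbf n_Q)\,Q .
\]
Its coefficient at $P$ is $0$, since $\mathbf n_P=-(q,p)$.

We have $\Theta\subset\Pi$, and every side of $\Pi$ contains $A_1$ or $A_2$. So $S_\Theta=S_\Pi$ on the outer normals of $\Pi$. This has two consequences. First, $\sum_QS_\Pi(\mathbf n_Q)$ is twice the mixed area of $\Theta$ and $\Pi$. Computed along the sides of $\Pi$, it equals $2\area(\Pi)=k^2$, so $\deg\fd=k$. Second, if $f^aG\in U_n\otimes K$, then the Newton polygon of $G$ lies in $(n/k-a)\Pi$. This gives (\ref{restrict}).

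The cone $(C,P,\fd,k\fd)$ is nodal. The genus $g$ of $C$ is the number of interior lattice points of $\Theta$, and $\widetilde C$ has smaller genus. By Pick's formula $2\area(\Theta)\geq2g+1$, and so
\[
\deg\lfloor\spe(k\fd)\rfloor=\deg\lfloor k\fd\rfloor\geq\sum_{Q\neq P}S_\Theta(\mathbf n_Q)=2\area(\Theta)+pq\geq 2g+h .
\]
Both divisors in Proposition \ref{flex}(b) are therefore non-special, and Proposition \ref{criterion} applies.
\end{proof}

\begin{rem}\label{explicit}
Let $q\geq2$. If $\beta=0$ and $p+2\leq q\alpha^2$, we can take $A_3=(p+2,0)$. Indeed, at height $1$ the triangle $\Theta$ contains an open segment of length $2(q-1)/q\geq1$ whose left endpoint is not an integer. Likewise, if $\alpha=0$ and $q+2\leq p\beta^2$, we can take $A_3=(0,q+2)$. By \cite[Theorem C]{DHKRS}, every affine piece of $\hmu(t)$ with $t<(7+3\sqrt5)/2$ has $\alpha=0$ or $\beta=0$.

In particular, let $2q<p\leq4q-2$. By (\ref{known}) and Propositions \ref{low} and \ref{toric}, a very general $\nu$ above $\omega$ has $\hmu(\nu)=2q$ if $\sqrt{N(\nu)}\leq2q$, and is minimal if $\sqrt{N(\nu)}\geq2q+1/(2q)$.
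\end{rem}

\section{A Nagata-type theorem for divisorial and irrational valuations}\label{nagata}

In this section we pass from valuations above a fixed $\omega$ to very general valuations with the same dual graph, as explained in Section \ref{vg}.

\begin{teo}\label{thA}
A very general divisorial or irrational valuation $\nu$ with $N(\nu)\geq(m_1+m_2+m_3)^2$ is minimal.
\end{teo}

\begin{proof}
Let $\beta'_1$ be the first Puiseux exponent of $\nu$. If $\beta'_1=1$, then $\nu$ is the multiplicity at $o$, which is minimal. If $\beta'_1\geq3$, then $\nu$ lies above a valuation of type $(2,1)$, and after scaling $m_1=m_2=m_3=1$. The hypothesis reads $\sqrt{N(\nu)}\geq3$, and Proposition \ref{elliptic} applies.

Now let $1<\beta'_1<3$. Then $m_1+m_2+m_3\geq\beta'_1m_1$. A quasi-monomial valuation has $N(\nu)=\beta'_1m_1^2$, so it does not satisfy the hypothesis. Hence $\beta'_1=p/q$ with $q\geq2$, and $\nu$ lies above a valuation of type $(p,q)$, which has at least three centers. We scale $\nu$ accordingly.

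If $p<2q$, then $m_1+m_2=p$ and $m_3\geq1$. So $\sqrt{N(\nu)}\geq p+1$, and Proposition \ref{elliptic} applies again. If $2q<p<3q$, then $p\leq4q-2$ and $m_1+m_2+m_3=p\geq2q+1$. In this case Remark \ref{explicit} applies.
\end{proof}

\begin{teo}\label{thC}
Let $\nu$ be very general and not quasi-monomial, with first Puiseux exponent $p/q$. Then (\ref{formula}) holds unless $0<\sqrt{t(\nu)}-\hmu(p/q)<5/q$.
\end{teo}

\begin{proof}
If $p/q\geq9$, then $t(\nu)\geq9$ and Theorem \ref{thA} applies. Let $p/q<9$, and take $\omega=q\nu_{p/q}$ in very general coordinates. Then $\hmu(\omega)=q\hmu(p/q)$ and $N(\nu)=q^2t(\nu)$. By (\ref{known}) and monotonicity,
\[
\hmu(\omega)\frac{M}{N_0}=\hmu(\omega)\frac{p+q-1}{pq}<\hmu(p/q)\Big(1+\frac qp\Big)\leq\frac{15}{4}.
\]
The least integer $k$ allowed in Theorem \ref{thB} therefore satisfies $k<\hmu(\omega)+19/4$. Also $k>\sqrt{pq}+1>3$. Hence $k+1/k<\hmu(\omega)+5$, and Theorem \ref{thB} gives the result.
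\end{proof}

\begin{teo}\label{thD}
Let $J\subset[1,\infty)$ be a compact set on which $\hmu(t)>\sqrt t$. For all but finitely many $p/q\in J$, a valuation as in Theorem \ref{thC} satisfies (\ref{formula}) unless $0<t(\nu)-\hmu(p/q)^2<3/q^2$.
\end{teo}

\begin{proof}
Near each point of $J$, a single polynomial $f_0$ is supraminimal for all the $\nu_t$, so $\hmu(t)=\nu_t(f_0)/\deg f_0$ is piecewise affine there. By compactness, only finitely many affine pieces and break points occur on $J$. Discard the break points.

For the remaining $p/q$, consider the triangle $A_1A_2B$ of Proposition \ref{toric}. After scaling by $1/q$, its diameter is bounded and its area is $(\hmu(p/q)^2-p/q)/2$, which is bounded away from $0$ on $J$. Let $A_3$ be a lattice point nearest to the centroid of $A_1A_2B$. For large $q$, this point lies in the triangle, and $A_1A_2A_3$ contains a disc whose radius is at least a fixed positive multiple of $q$. So $A_1A_2A_3$ has an interior lattice point once $q$ exceeds a bound depending only on $J$. Only finitely many $p/q\in J$ have smaller denominator. We conclude by Propositions \ref{low} and \ref{toric}, since $(k+1/k)^2<k^2+3$.
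\end{proof}

\begin{rem}\label{fails}
Formula (\ref{formula}) does not hold without exceptions. Take $q\geq2$, $p=q+1$, and an integer $j\geq0$ with $j(2j+1)\leq p$. Let $\nu$ be obtained from a valuation of type $(p,q)$ by blowing up $q+2j+2$ further free points. Its sequence of values consists of $q$ followed by $2q+2j+2$ ones. Thus $N(\nu)=p^2+2j+1$, while $q\hmu(p/q)=p$.

Counting conditions, there is a curve of degree $p+j$ with virtual multiplicities $q+j,1,\ldots,1$ at the centers of $\nu$. Its value is at least $p(p+j)+j+1$. Hence
\[
\hmu(\nu)\geq p+\frac{j+1}{p+j}>\sqrt{N(\nu)}>p .
\]
So (\ref{formula}) fails at $t(\nu)-\hmu(p/q)^2=(2j+1)/q^2$. Since $j$ is arbitrary, no constant in place of $3$ makes Theorem \ref{thD} valid for all exponents. Since $m_1+m_2=p$, the term $m_3$ cannot be dropped from Theorem \ref{thA} either.
\end{rem}

\end{document}
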